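\documentclass[oneside,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{iThm}{Theorem}
\renewcommand{\theiThm}{\Alph{iThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{eg}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HHOM}{\mathcal{H}om}
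\newcommand{\mhom}{\mu hom}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dSS}{\dot{SS}}

\title{A refined non-linear microlocal cut-off lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the microsupport that the non-linear microlocal cut-off functors of a conic closed set $Z\subset T^*M$ create on the boundary of $Z$. For arbitrary $Z$, every Hamiltonian whose backward flow preserves $Z$ gives a bound on it, and we prove a converse for the cut-off kernel. For Lipschitz boundaries we describe the microsupport of the kernel in terms of characteristics. This gives an exact formula for smooth domains of restricted contact type. Two examples show that the formula does not hold for all $Z$.
\end{abstract}

\maketitle

\section{Introduction}

A microlocal cut-off functor modifies a sheaf so that its microsupport lies in a prescribed region. The classical examples, due to Kashiwara and Schapira, are attached to convex cones in a vector space \cite[Sections 5.2, 6.1]{KS90}. Building on \cite{Tam18,Kuo23}, Zhang \cite{Zha26} studied such functors for all conic closed sets.

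Let $M$ be a smooth manifold, $Z\subset T^*M$ a conic closed set and $U=T^*M\setminus Z$. The two adjoints of the inclusion $\Sh_Z(M)\subset\Sh(M)$ give fiber sequences $L_U\to\id\to L_Z$ and $R_Z\to\id\to R_U$. The first is represented by a fiber sequence of kernels $K_U\to1_\Delta\to K_Z$. Apart from its formal assertions, the main theorem of \cite{Zha26} states that
\begin{equation}\label{eq:Zhang}
SS(L_UF)\cup SS(R_UF)\subset\overline U\cup0_M\qquad\text{if }0_M\subset Z.
\end{equation}
Both sheaves agree with $F$ on $U$, so it remains to find their microsupport on $\partial Z$, where \eqref{eq:Zhang} gives no information. Questions of this kind are the subject of the refined cut-off lemmas \cite[Proposition 6.1.4]{KS90}, \cite{DA96}, which are local on $M$ and were left aside in \cite{Zha26}. We prove a global refined cut-off lemma for every $Z$.

By a \emph{Hamiltonian} we mean a function $g$ on $T^*M$ that is positively homogeneous of degree one, smooth on $\dot T^*M=T^*M\setminus0_M$, and whose flow $\phi_g^t$ on $\dot T^*M$ is complete. We call $g$ \emph{$Z$-monotone} if
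\[\phi_g^t(Z\setminus0_M)\subset Z\quad\text{for all }t\le0.\]
No regularity of $Z$ is required. When $Z$ is a smooth domain, the condition says that $g$ does not increase along the characteristics of the boundary.

\begin{iThm}[Refined non-linear cut-off lemma, Theorem \ref{thm:A} below]\label{iA}
Let $Z\subset T^*M$ be any conic closed set and let $F\in\Sh(M)$.
\begin{enumerate}
\item We have $SS(L_UF)\cup SS(R_UF)\subset\overline U$.
\item Let $g$ be a $Z$-monotone Hamiltonian.
\begin{enumerate}
\item If $g\le0$ on $SS(F)\cap U$, then $g\le0$ on $SS(L_UF)$.
\item If $g\ge0$ on $SS(F)\cap U$, then $g\ge0$ on $SS(R_UF)$.
\end{enumerate}
\end{enumerate}
\end{iThm}

Part (1) removes the hypothesis and the term $0_M$ from \eqref{eq:Zhang}. The main point is (2), which gives \eqref{eq:Zhang} already when $g$ is supported in $\Int Z$. Other choices of $g$ give a functorial form of the refined lemma of Kashiwara and Schapira along any closed Legendrian (Corollary \ref{cor:Leg}).

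At the level of kernels, monotonicity is exactly the right condition. Set
\[S_U=\{(x,y)\in T^*M\times T^*M:(-x,y)\in SS(K_U)\},\qquad Z^\flat=\overline{\bigcup_{F\in\Sh_Z(M)}SS(F)}.\]
The sets $Z$ and $Z^\flat$ have the same cut-off functors, and $\overline{\Int Z}\subset Z^\flat\subset Z$.

\begin{iThm}[Theorem \ref{thm:B} below]\label{iB}
For any conic closed set $Z$ and any Hamiltonian $g$, we have
\[g(y)\le g(x)\ \text{ for all }(x,y)\in S_U\quad\Longleftrightarrow\quad g\text{ is $Z^\flat$-monotone}.\]
Both conditions hold if $g$ is $Z$-monotone.
\end{iThm}

If $B=\partial Z\setminus0_M$ is a Lipschitz boundary, it carries oriented characteristics (Definition \ref{def:char}). We write $x\leadsto y$ if a characteristic of finite length, possibly zero, runs from $x$ to $y$.

\begin{iThm}[Theorem \ref{thm:C} below]\label{iC}
Assume that $Z$ has Lipschitz boundary, and let $x\in B$.
\begin{enumerate}
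\item There is an infinite characteristic $\gamma$ starting at $x$ with $(x,\gamma(s))\in S_U$ for all $s\ge0$.
\item If $(x,y)\in S_U$, then either $x\leadsto y$, or there is an infinite characteristic starting at $x$ on which $g\ge g(y)$ for every $Z$-monotone $g$.
\end{enumerate}
In particular, if $B$ is smooth and some $Z$-monotone Hamiltonian tends to $-\infty$ along the characteristic starting at $x$, then $(x,y)\in S_U$ if and only if $x\leadsto y$.
\end{iThm}

For the projector onto the Tamarkin category of a bounded smooth domain of restricted contact type, we deduce the exact formula
\begin{equation}\label{eq:exact}
S_U=\{(x,x):x\in\overline U\}\cup\{(x,y):x\leadsto y\}\qquad\text{away from }0_M\times0_M.
\end{equation}
The inclusion $\subset$ also holds for Lipschitz domains of this type, such as arbitrary convex bodies in $\bR^{2n}$ (Corollary \ref{cor:Tam}).

One would like \eqref{eq:exact} to hold for all $Z$. This is false in both directions. For a smooth boundary, $S_U$ may contain pairs that are not even limits of pairs $x\leadsto y$ (Example \ref{eg:zero}). For a Lipschitz boundary, $S_U$ may miss pairs $x\leadsto y$, and it depends on the coefficient field (Example \ref{eg:coef}). So no formula in terms of $Z$ alone exists in general. We restrict the exceptional pairs allowed by Theorem \ref{iC}(2), but we do not decide in general which of them occur.

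Let us explain the relation with earlier work. In \cite[Section 5]{Zha26}, Kuo's wrapping formula \cite{Kuo23} is used to bound $SS(L_ZF)$ by a limit of images of $SS(F)$ under a chosen sequence of isotopies supported in $U$. We instead quantize the flow of the test function $g$ and transfer the result to $Z$ by adjunction. The construction of a projector from one autonomous flow is due to Tamarkin \cite{Tam18} for translations and to Chiu \cite{Chi17,Chi21} in Tamarkin categories; the formula in Proposition \ref{prop:flow} is its homogeneous version. For smooth sublevel sets, Chiu's construction also gives upper bounds in terms of trajectories. See \cite[Lemma 6.10]{KSZ23} and \cite{LZ26} for the resulting description of the trace of the kernel by Reeb orbits. Hamiltonians that are constant along the characteristics of a smooth boundary are used in \cite{GVZ26}. Section \ref{sec:char} adapts the proof of the involutivity theorem \cite[Theorem 6.5.4]{KS90}; compare also \cite{KMS03}.

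\subsubsection*{Category convention}
All categories are $\infty$-categories. Sheaves take values in modules over a non-zero $\mathbb E_\infty$-ring $\mathbf k$, for instance an ordinary commutative ring. As in \cite{Zha26}, we use the results of \cite{KS90} in this setting; see \cite{RS18}. Vanishing of a sheaf on a manifold can be tested on stalks. Theorem \ref{iA} extends to every presentable stable coefficient category (Corollary \ref{cor:coef}), by the base change argument of \cite{Efi24,Zha25}.

\section{Sheaves, kernels and microsupport}

Let $\pi:T^*M\to M$ be the projection, and write $\dot A=A\setminus0_M$. If $A$ is conic and closed, then $\pi(A)$ is closed and $A\cap0_M$ is the zero section over $\pi(A)$. In coordinates $(q,\xi)$ we set $X_f=\partial_\xi f\,\partial_q-\partial_qf\,\partial_\xi$. We define $\nu\mapsto\nu^\sharp$ by $(df)^\sharp=X_f$, so that $\nu(\mu^\sharp)=-\mu(\nu^\sharp)$. Points of $T^*\bR$ are written $(t,\tau)$, and $SS(1_{[0,\infty)})\subset\{\tau\ge0\}$.

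We recall the formal properties of cut-off functors from \cite[Section 4]{Zha26}. The category $\Sh_Z(M)$ is closed under limits and colimits. The fiber sequence $L_UF\to F\to L_ZF$ is the unique one with outer terms in ${}^\perp\Sh_Z(M)$ and $\Sh_Z(M)$. Likewise, $R_ZF\to F\to R_UF$ is the unique one with outer terms in $\Sh_Z(M)$ and $\Sh_Z(M)^\perp$. The functor $L_U$ is left adjoint to $R_U$. The sheaves $F$, $L_UF$ and $R_UF$ have the same microsupport in $U$, and
\begin{equation}\label{eq:vanish}
L_UF=0\iff SS(F)\cap U=\varnothing\iff R_UF=0.
\end{equation}

A kernel $K\in\Sh(M\times M)$ defines $\Phi_K(F)=p_{2!}(K\otimes p_1^*F)$. For any manifold $N$, this functor also acts on $\Sh(N\times M)$ in the variable $M$. The action commutes with pullbacks, tensor products and $!$-pushforwards in the variable $N$. Acting in the second variable of $M\times M$, it sends $1_\Delta$ to $K$.

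\begin{Lemma}\label{lem:param}
If $\Phi_K$ takes values in $\Sh_X(M)$, with $X$ conic and closed, then $SS(\Phi_K\cG)\subset T^*N\times X$ for all $\cG\in\Sh(N\times M)$.
\end{Lemma}
\begin{proof}
This holds for box products, which generate $\Sh(N\times M)$ under colimits.
\end{proof}

We use freely the estimates for proper pushforwards, non-characteristic pullbacks and non-characteristic tensor products \cite[Section 5.4]{KS90}. We also need the next three results.

\begin{Lemma}[{\cite[Corollary 6.4.5]{KS90}}]\label{lem:hat}
Let $(q,\xi)$ be a point of $SS(G\otimes F)$, resp.\ of $SS(\HHOM(G,F))$. In local coordinates, there are $(q_n,\xi_n)\in SS(F)$ and $(q'_n,\xi'_n)\in SS(G)$ with $q_n,q'_n\to q$ and $\xi_n+\xi_n'\to\xi$, resp.\ $\xi_n-\xi_n'\to\xi$.
\end{Lemma}

Let $\Omega\subset\dot T^*M$ be conic and open. An \emph{$\Omega$-lens} \cite[Definition 3.1]{GV24} is a relatively compact set $\Sigma=\{f_1<0\}\setminus\{f_0<0\}$. Here $(f_s)_{s\in[0,1]}$ is a family of functions near $\overline\Sigma$ such that $df_s\in\Omega$, the sets $\{f_s<0\}$ increase, and the sets $\{f_s=0\}$ agree outside $\overline\Sigma$. Near $\overline\Sigma$, the sheaf $1_\Sigma$ is the cofiber of $1_{\{f_0<0\}}\to1_{\{f_1<0\}}$, so $\dSS(1_\Sigma)\subset\Omega$. An interval $[a,b)\subset\bR$ is an $\Omega$-lens whenever $[a,b]\times(0,\infty)\subset\Omega$.

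\begin{Lemma}[{\cite[Lemmas 3.2, 3.3]{GV24}}]\label{lem:lens}
The following are equivalent: $SS(F)\cap\Omega=\varnothing$; $\Hom(1_\Sigma,F)=0$ for all $\Omega$-lenses $\Sigma$; $\Gamma_c(M;1_\Sigma\otimes F)=0$ for all $(-\Omega)$-lenses $\Sigma$.
\end{Lemma}

Let $p$ and $r$ be the projections of $N\times\bR$ to $N$ and $\bR$. For $\cG\in\Sh(N\times\bR)$ and an interval $I$, we write $\cG_t=\cG|_{N\times\{t\}}$ and $\int_I\cG=p_!(\cG\otimes r^*1_I)$. Let $*$ denote $!$-convolution along $\bR$, and set $\Pi\cG=\cG*1_{(-\infty,0]}$. Then $(\Pi\cG)_a=\int_{[a,\infty)}\cG$, and the natural morphism $\Pi\cG\to\cG$ becomes an isomorphism after applying $\Pi$.

\begin{Lemma}[{\cite[Propositions 2.1, 2.2]{Tam18}, \cite{GS14}}]\label{lem:Tam}
We have $SS(\cG)\subset\{\tau\ge0\}$ if and only if $\Pi\cG=0$.
\end{Lemma}

\section{Cut-off along a Hamiltonian flow}

Let $g$ be a Hamiltonian. By \cite[Theorem 3.7, Proposition 3.2]{GKS12}, there is a unique $\cK_g\in\Sh(M\times M\times\bR)$ with $(\cK_g)_0\simeq1_\Delta$ and
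\[\dSS(\cK_g)\subset\{(-x,\phi_g^tx,t,-g(x)):x\in\dot T^*M,\ t\in\bR\}.\]
Its support is proper over $M\times\bR$ for both projections. Comparing microsupports, we see that
\begin{equation}\label{eq:transp}
\text{the transpose of $\cK_g$ is $\cK_{g^a}$, where }g^a(x)=g(-x).
\end{equation}
Let $T_g$ be the endofunctor of $\Sh(N\times M\times\bR)$ given by composition with $\cK_g$ in the variable $M$, fiberwise over $\bR$. For $F\in\Sh(M)$ and $A\in\Sh(\bR)$, set
\[F^g=T_g(p^*F),\qquad\Phi^t_gF=(F^g)_t,\qquad\Theta_AF=p_!(F^g\otimes r^*A).\]

\begin{Lemma}\label{lem:T}
\begin{enumerate}
\item If $(\nu,y,t,\tau)\in SS(T_g\cG)$, then $(\nu,y',t,\tau+g(y))\in SS(\cG)$. Here $y'=\phi_g^{-t}y$ if $y\notin0_M$, and $y'$ is some point of $0_M$ otherwise.
\item The functor $T_{-g}$ is inverse to $T_g$.
\item We have $\Theta_A\Theta_{A'}\simeq\Theta_{A*A'}$. In particular $\Phi_g^s\Phi_g^t\simeq\Phi_g^{s+t}$.
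\item We have $\dSS(\Phi_g^tF)=\phi_g^t(\dSS(F))$. Moreover, $g\le0$ on $SS(F)$ if and only if $SS(F^g)\subset\{\tau\ge0\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The sheaf $T_g\cG$ is a proper pushforward of the tensor product of the pullbacks of $\cK_g$ and $\cG$ to $N\times M\times M\times\bR$. Non-zero covectors in the microsupport of the first factor have a non-zero component along the second copy of $M$, whereas this component vanishes for the second factor. So the product is non-characteristic, and (1) follows.

The functor $T_{-g}T_g$ is fiberwise composition with $T_{-g}T_g1_{\Delta\times\bR}$. By (1), this sheaf has microsupport in $\{\tau=0\}$. It is therefore constant in $t$ and isomorphic to $1_{\Delta\times\bR}$. Exchanging $g$ and $-g$ completes the proof of (2).

By (1), the sheaf $T_g(F^g\boxtimes1_\bR)$ on $M\times\bR_t\times\bR_s$, where $T_g$ uses the time $s$, has microsupport on which the variables dual to $s$ and $t$ are equal. So it is the pullback of $F^g$ under $(t,s)\mapsto t+s$. The projection formula gives (3).

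For (4), restriction of $F^g$ to a fixed time is non-characteristic by (1). Thus (1) gives one inclusion and one implication. The converses follow by applying (1) to $T_{-g}$.
\end{proof}

In the next proposition, it is essential that only $SS(F)\cap V$ enters the estimates, and not $SS(F)\cap\overline V$.

\begin{Prop}\label{prop:flow}
Let $h$ be a Hamiltonian and $V=\{h>0\}$. Then $L_VF\simeq\int_{[0,\infty)}F^h$, and
\[SS(L_VF)\subset A_+,\quad SS(R_VF)\subset A_-,\qquad\text{where }A_\pm=\overline{\bigcup_{\pm t\ge0}\phi_h^t(SS(F)\cap V)}.\]
\end{Prop}
\begin{proof}
Set $PF=\int_{[0,\infty)}F^h=p_!T_h(F\boxtimes1_{[0,\infty)})$. By Lemma \ref{lem:T}(2), its right adjoint is
\[P'F=p_*\HHOM(r^*1_{[0,\infty)},F^{-h})[1].\]

\emph{Step 1: $SS(PF)\subset A_+$.} Let $G\in\Sh(M)$ have compact support and satisfy $(-\dSS(G))\cap A_+=\varnothing$. Put $\cH=r_!(p^*G\otimes F^h)$. We claim that $SS(\cH)$ contains no point $(t,\tau)$ with $t\ge0$ and $\tau<0$.

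Suppose that it does. The proper pushforward estimate and Lemma \ref{lem:hat} give $e_n\in SS(G)$ and $(y_n,t_n,\tau_n)\in SS(F^h)$ such that $(t_n,\tau_n)\to(t,\tau)$, the base points of $e_n$ and $y_n$ have a common limit, and $e_n+y_n\to0$ in local coordinates. By Lemma \ref{lem:T}(1), $h(y_n)=-\tau_n\to-\tau>0$. So, for large $n$, the norms $|y_n|$ are bounded away from zero and $\phi_h^{-t_n}y_n\in SS(F)\cap V$. After passing to a subsequence, $y_n/|y_n|$ converges to some $y\in\dot T^*M$. Then $-e_n/|y_n|\to y$ as well, so $y\in-\dSS(G)$. On the other hand,
\[\phi_h^{-t}y=\lim\phi_h^{-t_n}(y_n)/|y_n|\in\overline{SS(F)\cap V},\]
so $y\in A_+$. This contradiction proves the claim.

By Lemma \ref{lem:lens}, $\Gamma_c([0,b);\cH)=0$ for every $b>0$. Hence
\[\Gamma_c(M;G\otimes PF)=\Gamma_c([0,\infty);\cH)=\varinjlim_b\Gamma_c([0,b);\cH)=0.\]
Taking $G=1_\Sigma$ for all $-(\dot T^*M\setminus A_+)$-lenses $\Sigma$ gives $\dSS(PF)\subset A_+$. Taking $G=1_{\{m\}}$ for all $m\notin\pi(A_+)$ shows that $PF$ is supported in $\pi(A_+)$.

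\emph{Step 2: $SS(P'F)\subset A_-$.} Let $G$ have compact support and satisfy $\dSS(G)\cap A_-=\varnothing$. Put $\cH=r_*\HHOM(p^*G,F^{-h})$. A point $(t,\tau)\in SS(\cH)$ with $t\ge0$ and $\tau>0$ would give sequences as above, now with
\[y_n-e_n\to0,\qquad h(y_n)=\tau_n\to\tau,\qquad\phi_h^{t_n}y_n\in SS(F)\cap V.\]
A limit of $y_n/|y_n|$ would then lie in $\dSS(G)\cap A_-$. So there is no such point, and
\[\Hom(G,P'F)=\varprojlim_b\Hom(1_{[0,b)},\cH)[1]=0.\]
We conclude by taking $G=1_\Sigma$ for $(\dot T^*M\setminus A_-)$-lenses $\Sigma$, and $G=1_W$ for relatively compact open sets $W$ with $\overline W\cap\pi(A_-)=\varnothing$.

\emph{Step 3: $P\simeq L_V$.} Let $Y=\{h\le0\}$. The morphism $1_{[0,\infty)}\to1_{\{0\}}$ gives $PF\to F$, with cofiber $QF=\int_{(0,\infty)}F^h[1]$. Since $1_{[a,\infty)}*1_{(0,\infty)}=0$, Lemma \ref{lem:T}(3) gives $\int_{[a,\infty)}(QF)^h=0$ for all $a$. By Lemmas \ref{lem:Tam} and \ref{lem:T}(4), $QF\in\Sh_Y(M)$. By Step 2, $P'$ vanishes on $\Sh_Y(M)$, so $PF\in{}^\perp\Sh_Y(M)$. Therefore $P\simeq L_V$ and $P'\simeq R_V$.
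\end{proof}

\section{The refined cut-off lemma}

We have no explicit control of $L_U$ for a general $Z$. Adjunction allows us to use Proposition \ref{prop:flow} for the test function instead.

\begin{Prop}\label{prop:comp}
Let $g$ be $Z$-monotone and set $V_\pm=\{\pm g>0\}$. Then
\[L_{V_+}L_U\simeq L_{U\cap V_+},\qquad R_{V_-}R_U\simeq R_{U\cap V_-}.\]
\end{Prop}
\begin{proof}
Let $X=T^*M\setminus(U\cap V_+)$ and $G\in\Sh_X(M)$. Then $SS(G)\cap V_+\subset\dot Z$. The set $Z$ is closed and $\dot Z$ is invariant under the backward flow of $g$, so Proposition \ref{prop:flow} gives $R_{V_+}G\in\Sh_Z(M)$. Thus, for all $F$,
\[\Hom(L_{V_+}L_UF,G)=\Hom(L_UF,R_{V_+}G)=0.\]
So $L_{V_+}L_UF\in{}^\perp\Sh_X(M)$. The two morphisms $L_{V_+}L_UF\to L_UF\to F$ have cofibers microsupported in $\{g\le0\}$ and in $Z$. Hence the cofiber of their composite lies in $\Sh_X(M)$. This proves the first formula.

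Now let $X=T^*M\setminus(U\cap V_-)$ and $G\in\Sh_X(M)$. Proposition \ref{prop:flow} for $h=-g$ gives $L_{V_-}G\in\Sh_Z(M)$, so
\[\Hom(G,R_{V_-}R_UF)=\Hom(L_{V_-}G,R_UF)=0.\]
The fiber of $F\to R_UF\to R_{V_-}R_UF$ lies in $\Sh_X(M)$, and the second formula follows.
\end{proof}

\begin{RMK}
By adjunction, the second formula is equivalent to $L_UL_{V_-}\simeq L_{U\cap V_-}$. So if the flow of $g$ preserves $\dot Z$ for all times, then $L_U$ commutes with $L_{V_\pm}$. This is analogous to Varolgunes' descent theorem for Poisson commuting sets \cite{Var21}.
\end{RMK}

\begin{Thm}\label{thm:A}
Let $Z\subset T^*M$ be a conic closed set and $F\in\Sh(M)$.
\begin{enumerate}
\item The sets $SS(L_UF)$ and $SS(R_UF)$ are contained in $\overline U$. For suitable $F$, both equal $\overline U$.
\item Let $g$ be $Z$-monotone. If $g\le0$ on $SS(F)\cap U$, then $g\le0$ on $SS(L_UF)$. If $g\ge0$ on $SS(F)\cap U$, then $g\ge0$ on $SS(R_UF)$.
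\end{enumerate}
\end{Thm}
\begin{proof}
We start with (2). If $g\le0$ on $SS(F)\cap U$, then $L_{V_+}L_UF\simeq L_{U\cap V_+}F=0$ by \eqref{eq:vanish}, so $SS(L_UF)\cap V_+=\varnothing$. The same argument with $R_{V_-}R_U$ gives the other assertion.

For (1), let $x\notin\overline U$ be non-zero. Choose a Hamiltonian $g\ge0$ with $g(x)>0$, supported in the cone over a compact subset of $\dot T^*M\setminus\overline U$. Both $g$ and $-g$ are $Z$-monotone and vanish on $U$. By (2), $x$ lies in neither microsupport.

If the zero covector at $m$ is not in $\overline U$, then $m$ has an open neighborhood $W$ with $\pi^{-1}(\overline W)\subset Z$. Every sheaf supported in $\overline W$ then lies in $\Sh_Z(M)$. So the morphisms $L_UF\to(L_UF)_{\overline W}$ and $(R_UF)_W\to R_UF$ are zero. They are isomorphisms on $W$, so $L_UF$ and $R_UF$ vanish on $W$.

Finally, $F=\bigoplus_{m\in M}1_{\{m\}}$ has $SS(F)=T^*M$. For this $F$ both microsupports contain $U$, and hence $\overline U$.
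\end{proof}

Let $\cC$ be any presentable stable category. Following \cite{Zha25}, for $F\in\Sh(M;\cC)$ we read $SS(F)\subset Z$ as follows: $F$ vanishes outside $\pi(Z)$, and $\Hom(1_\Sigma\otimes c,F)=0$ for all $\dot U$-lenses $\Sigma$ and all $c\in\cC$.

\begin{Coro}\label{cor:coef}
Theorem \ref{iA} and Proposition \ref{prop:comp} hold in $\Sh(M;\cC)$.
\end{Coro}
\begin{proof}
Take for $\mathbf k$ the sphere spectrum, so that $\Sh(M;\cC)=\Sh(M)\otimes\cC$. By Lemma \ref{lem:lens}, the image of $L_U$ is generated under colimits and shifts by the $1_\Sigma$, for $\dot U$-lenses $\Sigma$, and the $1_W$, for open $W\subset M\setminus\pi(Z)$. So $L_U\otimes\cC$ is the projector onto the subcategory generated by the $1_\Sigma\otimes c$ and $1_W\otimes c$. In other words, it is the functor $L_U$ for $\cC$. By adjunction, the assertions amount to
\[L_{V_+}L_U\simeq L_{U\cap V_+},\qquad L_UL_{V_-}\simeq L_{U\cap V_-},\qquad L_{\Int Z}L_U=0=L_UL_{\Int Z}.\]
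These identities survive tensoring with $\cC$.
\end{proof}

We next deduce a local refined cut-off lemma. We identify subsets of $S^*M$ with cones in $\dot T^*M$.

\begin{Coro}\label{cor:Leg}
Let $\Lambda\subset S^*M$ be a compact Legendrian submanifold without boundary, and let $\Lambda_0\subset\Lambda$ be any open subset. There is a conic open set $U$ with $U\cap\Lambda=\Lambda_0$ such that
\[SS(L_UF)\cap\Lambda\subset SS(F)\cap\overline{\Lambda_0}\qquad\text{for all }F\in\Sh(M).\]
\end{Coro}
\begin{proof}
By the Legendrian neighborhood theorem, we identify a conic neighborhood $O$ of $\Lambda$ with a conic neighborhood of $\{\xi=0,\,z=0,\,\zeta>0\}$ in $T^*(\Lambda\times\bR)$, with coordinates $(q,\xi,z,\zeta)$. Choose smooth functions $\psi_0,\psi_1\ge0$ on $\Lambda$ that are positive exactly on $\Lambda_0$ and on $\Lambda\setminus\overline{\Lambda_0}$, respectively. Set $\psi=\psi_1-\psi_0$ and $U=O\cap\{z>\psi(q)\}$. Then $U\cap\Lambda=\Lambda_0$ and $\overline U\cap\Lambda=\overline{\Lambda_0}$. By Theorem \ref{thm:A}(1), it remains to show that a point $x=(q_0,0,0,1)\notin SS(F)$ with $q_0\in\partial\Lambda_0$ is not in $SS(L_UF)$.

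Both $\psi$ and $d\psi$ vanish at $q_0$. So the change of variables induced by $(q,z)\mapsto(q,z-\psi(q))$ fixes $x$, and turns $Z$ into $\{z\le0\}$ near the ray of $x$. In the new coordinates, let
\[g=\zeta\,\beta(q,z)\,\kappa(|\xi|^2/\zeta^2).\]
Here $\beta,\kappa\ge0$ are bump functions with $\beta(q_0,0)=\kappa(0)=1$, and $\kappa$ is non-increasing on $[0,\infty)$. If their supports are small, then $g$ extends by zero to a Hamiltonian that vanishes on $SS(F)$. Since $X_gz=\partial_\zeta g\ge0$, it is $Z$-monotone. As $g(x)=1$, Theorem \ref{thm:A}(2) gives $x\notin SS(L_UF)$.
\end{proof}

\begin{RMK}
For $\Lambda=S^*_mM$, this strengthens \cite[Proposition 6.1.4]{KS90}; see also \cite{DA96}. In that proposition $\Lambda_0$ lies in a proper closed convex cone $K$, the bound is a chosen neighborhood of $SS(F)\cap K$, and the cut-off depends on $F$ and on this neighborhood.
\end{RMK}

\section{Microsupport of microlocal kernels}

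By definition $Z^\flat\subset Z$ and $\Sh_{Z^\flat}(M)=\Sh_Z(M)$. Theorem \ref{thm:A}(1), applied to the open set $\Int Z$, gives $\overline{\Int Z}\subset Z^\flat$. The microsupports of $K_U$ and $K_Z$ agree outside $SS(1_\Delta)=\{(-x,x)\}$, so condition (3) below can be tested on either kernel.

\begin{Thm}\label{thm:B}
For a conic closed set $Z$ and a Hamiltonian $g$, the following are equivalent.
\begin{enumerate}
\item The Hamiltonian $g$ is $Z^\flat$-monotone.
\item We have $\Phi_g^t(\Sh_Z(M))\subset\Sh_Z(M)$ for all $t\le0$.
\item We have $g(y)\le g(x)$ for all $(x,y)\in S_U$.
\end{enumerate}
They hold if $g$ is $Z$-monotone.
\end{Thm}
\begin{proof}
Suppose that $g$ is $Z$-monotone, and let $F\in\Sh_Z(M)$ and $t\le0$. Then $\dSS(\Phi_g^tF)\subset Z$ by Lemma \ref{lem:T}(4). If $m\notin\pi(Z)$, then $SS(F^g)$ has no non-zero covector over $\{m\}\times(-\infty,0]$. So $F^g$ is locally constant near this half-line, and it vanishes there because $F_m=0$. This proves (2). The same argument for $Z^\flat$ gives (1)$\Rightarrow$(2). The converse follows from Lemma \ref{lem:T}(4) and the definition of $Z^\flat$.

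Set $\cC_t=\Phi_g^t(\Sh_Z(M))$. Condition (2) says that $\cC_a\subset\cC_b$ whenever $a\le b$. The left adjoint projector onto $\cC_t$ is $L_t=\Phi_g^tL_Z\Phi_g^{-t}$. We assemble these projectors into the localization functor
\[\mathbb L=T_gL_ZT_{-g}\quad\text{on }\Sh(M\times M\times\bR),\]
acting in the second variable. Let $\cQ=\mathbb L(1_{\Delta\times\bR})$ and form the fiber sequence $\cP\to1_{\Delta\times\bR}\to\cQ$. Then $\cQ_t$ is the kernel of $L_t$, and $\cP_t$ is the kernel of the projector onto ${}^\perp\cC_t$.

We claim that (3) is equivalent to $\Pi\cQ=0$. Let $T'$ be the functor $T_{-g^a}$ acting in the first variable. By \eqref{eq:transp}, $T_{-g}1_{\Delta\times\bR}\simeq\cK_{-g}\simeq T'1_{\Delta\times\bR}$. Functors acting in different variables commute, so
\[\cQ\simeq T_gT'(K_Z\boxtimes1_\bR).\]
Apply Lemma \ref{lem:T}(1) to $T_g$ and $T'$, and then to their inverses. We find that the set of values of $\tau$ on $SS(\cQ)$ is exactly
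\[\{g(x)-g(y):(-x,y)\in SS(K_Z)\}.\]
The claim now follows from Lemma \ref{lem:Tam}.

Assume (2). For $t\ge a$, the functor $L_a$ vanishes on ${}^\perp\cC_t\subset{}^\perp\cC_a$, so $L_a\cP_t=0$. Hence
\[(\mathbb L\Pi\cP)_a=L_a\int_{[a,\infty)}\cP=\int_{[a,\infty)}L_a\cP=0\qquad\text{for all }a.\]
Since $\Pi1_{\Delta\times\bR}=0$, we have $\Pi\cQ\simeq\Pi\cP[1]$, and thus $\mathbb L\Pi\cQ=0$. As $\cQ$ lies in the image of $\mathbb L$, the morphism $\Pi\cQ\to\cQ$ is zero. It becomes an isomorphism after applying $\Pi$, so $\Pi\cQ=0$. This proves (3).

Assume (3), and let $a<b$. Since $\Pi\cQ=0$, we have $\int_{[a,b)}\cQ=0$. So the left arrow in
\[\cQ_b\longleftarrow\int_{[a,b]}\cQ\longrightarrow\cQ_a\]
is an isomorphism. For $1_{\Delta\times\bR}$ in place of $\cQ$, both arrows are the identity of $1_\Delta$. We obtain a natural transformation $L_b\to L_a$ compatible with the units. For $G\in\cC_a$, the composite $G\to L_bG\to L_aG$ is therefore an isomorphism. So $G$ is a retract of an object of $\cC_b$, and $G\in\cC_b$. This proves (2).
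\end{proof}

\begin{Coro}\label{cor:diag}
We have $(x,x)\in S_U$ if and only if $x\in\overline U$. If $(x,y)\in S_U$ and $x\ne y$, then $x,y\in\partial Z\cup0_M$.
\end{Coro}
\begin{proof}
Lemma \ref{lem:param} and Theorem \ref{thm:A} give
\begin{equation}\label{eq:sides}
SS(K_Z)\subset T^*M\times Z,\qquad SS(K_U)\subset T^*M\times\overline U.
\end{equation}
With the triangle inequality, this proves the first assertion. If $x\ne y$ and one of them lies in $\dot T^*M\setminus\partial Z$, there is a Hamiltonian $g$ with $g(x)\ne g(y)$ that is supported in the cone over a compact subset of $\dot T^*M\setminus\partial Z$. Both $g$ and $-g$ are $Z$-monotone, so $(x,y)\notin S_U$.
\end{proof}

Pairs in $S_U$ are realized by sheaves on $M$, in the following sense.

\begin{Prop}
Let $(x,y)\in S_U$, let $h$ be a Hamiltonian with $x\in V=\{h>0\}$, and let $V'$ be a conic open neighborhood of $y$. There is $F\in\Sh_{\overline V}(M)$ such that $SS(L_UF)\cap V'\ne\varnothing$.
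\end{Prop}
\begin{proof}
By Proposition \ref{prop:flow} and \eqref{eq:transp}, the transpose of $K_V$ is $K_{-V}$. So the kernel $K$ of $L_UL_V$ is obtained from $K_U$ by applying $L_{-V}$ in the first variable. By Lemma \ref{lem:param}, the cofiber of $K\to K_U$ has no microsupport in $(-V)\times T^*M$. Thus $(-x,y)\in SS(K)$. By Lemma \ref{lem:param} again, $SS(L_UL_VG)$ meets $V'$ for some $G$. Take $F=L_VG$.
\end{proof}

\section{Propagation along characteristics}\label{sec:char}

For subsets $A_1,A_2$ of a manifold, let $C_v(A_1,A_2)$ be the Whitney normal cone at a point $v$. It consists of the limits of $c_n(a_n-b_n)$, where $c_n>0$, $a_n\in A_1$, $b_n\in A_2$ and $a_n,b_n\to v$.

For $y\in B=\partial Z\setminus0_M$, let $N_y$ be the complement of $C_y(\overline U,Z)$ in $T_y(T^*M)$. This is the strict normal cone of $Z$ \cite[Definition 5.3.6]{KS90}. It is an open convex cone not containing $0$, and the union of the $N_y$ is open in $T(T^*M)|_B$. We fix a complete Riemannian metric on $\dot T^*M$ that is invariant under $y\mapsto-y$.

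\begin{Def}\label{def:char}
We say that $Z$ has \emph{Lipschitz boundary} if $N_y\ne\varnothing$ for all $y\in B$. Equivalently, near each point of $B$, the set $Z$ is the subgraph of a Lipschitz function in some chart. In this case we set
\[\Char_y=\{\nu^\sharp:\nu\le0\text{ on }N_y\}.\]
A \emph{characteristic} is a Lipschitz curve $\gamma$ in $B$ such that $\dot\gamma\in\Char_\gamma$ and $|\dot\gamma|=1$ almost everywhere.
\end{Def}

The covectors $\nu$ above form Clarke's normal cone, so this is the usual notion of generalized characteristic. If $Z=\{\rho\le0\}$ near $y$, with $\rho$ smooth and $d\rho\ne0$, then $\Char_y=\bR_{\ge0}X_\rho$. In the rest of this section $Z$ has Lipschitz boundary. In particular $B\subset\overline{\Int Z}$.

We use the viability theorem in its proximal form.

\begin{Lemma}[{\cite[Chapter 4, Section 2]{CLSW98}}]\label{lem:viab}
Let $E$ be a locally closed subset of a manifold, and let $(\cV_v)_{v\in E}$ be an upper semicontinuous family of non-empty compact convex sets of tangent vectors. Suppose that, whenever $f$ is smooth and $f|_E$ has a local minimum at $v$, some $w\in\cV_v$ satisfies $df(w)\ge0$. Then every point of $E$ is the origin of a Lipschitz curve $c:[0,\varepsilon)\to E$ with $\dot c\in\cV_c$ almost everywhere.
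\end{Lemma}

If $f|_Z$ has a local minimum at $y\in B$, then $-X_f\in\Char_y$. Applying the lemma to $E=\dot Z$ and $\cV=\{-X_g\}$, we obtain, for every Hamiltonian $g$,
\begin{equation}\label{eq:Nagumo}
dg\le0\text{ on }\Char_y\text{ for all }y\in B\quad\Longrightarrow\quad g\text{ is $Z$-monotone}.
\end{equation}

We also need the following properties of $\mhom$ \cite[Proposition 4.4.3, Corollary 5.4.10, Theorem 6.1.2, Corollary 6.4.3]{KS90}.
\begin{itemize}
\item[($\mu$1)] The sheaf $\mhom(A,A')$ is supported in $SS(A)\cap SS(A')$, and $\mhom(1_\Delta,1_\Delta)$ is the constant sheaf on $SS(1_\Delta)$.
\item[($\mu$2)] The stalk $\mhom(A,A)_v$ is non-zero for every $v\in SS(A)$.
\item[($\mu$3)] If $df(v)\in SS(\mhom(A,A'))$, then $-X_f(v)\in C_v(SS(A'),SS(A))$.
\end{itemize}
The sign in ($\mu$3) can be checked for constant $A$, where $\mhom(A,A')$ is $A'$ placed on the zero section.

\begin{Prop}\label{prop:propag}
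Let $A,A'\in\Sh(N\times M)$, let $O\subset T^*N\times\dot T^*M$ be open, and set $E=SS(A)\cap SS(A')\cap O$. Assume that $\mhom(A,A')_v\ne0$ for all $v\in E$, and that
\[SS(A)\cap O\subset T^*N\times Z,\qquad SS(A')\cap O\subset T^*N\times\overline U.\]
Then, for each $(x,y)\in E$, there is a characteristic $\gamma:[0,\ell)\to B$ starting at $y$ such that $(x,\gamma(s))\in E$ for all $s$, and either $\ell=\infty$ or $\gamma$ has an endpoint $\gamma(\ell)\in B$ with $(x,\gamma(\ell))\notin O$.

If $Z$ and $\overline U$ are exchanged in the assumption, the same holds for characteristics run backwards.
\end{Prop}
\begin{proof}
The set $E$ is closed in $O$ and contained in $T^*N\times B$. Near a given point of $B$, choose a smooth vector field $w$ with $w_y\in N_y$, and set
\[\cV_{(x,y)}=\{0\}\times\{\nu^\sharp:\nu\le0\text{ on }N_y,\ \nu(w_y)=-1\}.\]
These sets are non-empty and convex, and they do not contain $0$. Because the union of the $N_y$ is open, they are locally uniformly bounded and have a closed graph. So they are compact and upper semicontinuous.

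Suppose that $f|_E$ has a local minimum at $v=(x,y)$, with $f(v)=0$. By ($\mu$1), the sheaf $\cM=\mhom(A,A')$ is supported in $\{f\ge0\}$ near $v$. So $(\Gamma_{\{f\ge0\}}\cM)_v=\cM_v\ne0$, and $df(v)\in SS(\cM)$. By ($\mu$3), the vector $-(d_yf)^\sharp$ lies in $C_y(\overline U,Z)$, that is, outside $N_y$. We separate it from the open convex cone $N_y$. This gives $\nu\ne0$ with $\nu\le0$ on $N_y$ and
\[d_yf(\nu^\sharp)=\nu(-(d_yf)^\sharp)\ge0.\]
Since $\nu(w_y)<0$, we can normalize $\nu$, and Lemma \ref{lem:viab} applies.

After reparametrization we obtain a short characteristic with the required property. Take a maximal one. If its length is finite, it has an endpoint in $B$, because the metric is complete. If the corresponding point were in $O$, it would be in $E$, and the curve could be prolonged.

Under the exchanged assumption, ($\mu$3) gives $(d_yf)^\sharp\notin N_y$, and the argument applies to $-\cV$.
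\end{proof}

By ($\mu$2), both versions apply to $A=A'$ whenever $SS(A)\cap O\subset T^*N\times B$. Taking $N$ to be a point and $O=\dot T^*M\setminus\overline{SS(F)\cap U}$, we obtain the following from Theorem \ref{thm:A}(1).

\begin{Coro}\label{cor:sheaf}
Every point of $\dSS(L_UF)\setminus\overline{SS(F)\cap U}$ is the end of a characteristic contained in $SS(L_UF)$, which either starts on $\overline{SS(F)\cap U}$ or is defined on $(-\infty,0]$.
\end{Coro}

\begin{Thm}\label{thm:C}
Assume that $Z$ has Lipschitz boundary.
\begin{enumerate}
\item Every $x\in B$ is the origin of a characteristic $\gamma:[0,\infty)\to B$ with $(x,\gamma(s))\in S_U$ for all $s$. In particular, if $B$ is smooth, then $x\leadsto y$ implies $(x,y)\in S_U$.
\item Let $(x,y)\in S_U$, with $x\ne y$, and suppose that $x\leadsto y$ fails.
\begin{enumerate}
\item If $x\notin0_M$, then $x$ is the origin of a characteristic $\gamma:[0,\infty)\to B$ such that $g\circ\gamma\ge g(y)$ for every $Z$-monotone $g$.
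\item If $y\notin0_M$, then $y$ is the end of a characteristic $\gamma:(-\infty,0]\to B$ such that $g\circ\gamma\le g(x)$ for every $Z$-monotone $g$.
\end{enumerate}
\end{enumerate}
\end{Thm}
\begin{proof}
(1) We apply Proposition \ref{prop:propag} to $A=K_Z$, $A'=K_U$ and $O=T^*M\times\dot T^*M$, using \eqref{eq:sides}. We must show that $\cM=\mhom(K_Z,K_U)$ has a non-zero stalk at each point of $E$, and that $(-x,x)\in E$ for $x\in B$.

Outside $SS(1_\Delta)$ we have $\cM[1]\simeq\mhom(K_Z,K_Z)$, and ($\mu$2) applies. The remaining points of $E$ have the form $v=(-x,x)$ with $x\in B$. By ($\mu$1), it suffices to prove $\cM_v\ne0$ for every $v$ of this form.

Suppose that $\cM_v=0$, and let $u:1_\Delta\to K_Z$ be the unit. Then, near $v$, there is a section $\sigma$ of $\mhom(K_Z,1_\Delta)$ with $u_*\sigma=\id_{K_Z}$. The section $e=u^*\sigma$ of $\mhom(1_\Delta,1_\Delta)$ satisfies
\[u_*e=u^*\id_{K_Z}=u_*\id_{1_\Delta}.\]
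Consider the germs of $e$ at the nearby points $(-x',x')$. If $x'\in\Int Z$, this point is not in $SS(K_U)$, so $u_*$ is invertible there and $e=1$. If $x'\in U$, it is not in $SS(K_Z)$, so $\sigma=0$ and $e=0$ there. Both cases occur arbitrarily close to $x$, while $e$ is locally constant on $SS(1_\Delta)$ by ($\mu$1). This is a contradiction.

(2) For (b), let $O=\{(-x',y'):y'\notin0_M,\ y'\ne x'\}$. By Corollary \ref{cor:diag}, $SS(K_U)\cap O\subset T^*M\times B$. So Proposition \ref{prop:propag} applies to $A=A'=K_U$, and gives a characteristic $\gamma$ ending at $y$ with $(x,\gamma(s))\in S_U$ for all $s$. It can leave $O$ only by reaching $x$, which is excluded. So it is infinite, and Theorem \ref{thm:B} gives $g\circ\gamma\le g(x)$.

For (a), we argue in the first variable with the set $-Z$. The map $x\mapsto-x$ exchanges the characteristics of $Z$ and $-Z$ up to orientation, and both orientations are available when $A=A'$. We obtain an infinite characteristic $\gamma$ starting at $x$ with $(\gamma(s),y)\in S_U$, and conclude by Theorem \ref{thm:B}.
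\end{proof}

\section{Tamarkin categories and examples}

Let $Q$ be a manifold, and let $\lambda=\eta\,dq$ be the Liouville form of $T^*Q$. Let $U_0\subset T^*Q$ be a relatively compact open set whose complement has Lipschitz boundary. We define the characteristic cones of $T^*Q\setminus U_0$ as in Definition \ref{def:char}, at every point of $\partial U_0$.

We say that $U_0$ is of \emph{restricted contact type} if, for some $f\in C^\infty(T^*Q)$, the form $\lambda+df$ is negative on all non-zero characteristic vectors. For a smooth boundary, this means that the Liouville field of $\lambda+df$ points strictly out of $U_0$. Every bounded open convex set in $\bR^{2n}$ is an example: use the radial Liouville field centered at one of its points.

Set $M=Q\times\bR_z$ and
\[U=\{(q,\xi,z,\zeta):\zeta>0,\ (q,\xi/\zeta)\in U_0\}.\]
Then $L_U$ is the projector onto the Tamarkin category of $U_0$; see \cite{KSZ23}.

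\begin{Coro}\label{cor:Tam}
Let $U_0$ be of restricted contact type.
\begin{enumerate}
\item The inclusion $\subset$ in \eqref{eq:exact} holds. It is an equality if $\partial U_0$ is smooth.
\item If $z$ is bounded below on $SS(F)\cap U$, then every $y\in\dSS(L_UF)$ either lies in $\overline{SS(F)\cap U}$ or satisfies $x\leadsto y$ for some $x\in\overline{SS(F)\cap U}$.
\end{enumerate}
\end{Coro}
\begin{proof}
Since $\overline{U_0}$ is compact, $B$ lies in $\{\zeta>0\}$. There we put $\eta=\xi/\zeta$. The normal covectors of $Z$ are the pullbacks of those of $T^*Q\setminus U_0$. Computing their Hamiltonian vectors, we see that a characteristic $\gamma$ projects to a reparametrized characteristic $\gamma_0$ of $\partial U_0$, and that $\dot\zeta=0$ and $\dot z=-\lambda(\dot\gamma_0)$. By compactness there is $\delta>0$ such that
\begin{equation}\label{eq:action}
\tfrac{d}{ds}(z-f)=-(\lambda+df)(\dot\gamma_0)\ge\delta|\dot\gamma_0|.
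\end{equation}
If $\gamma_0$ has finite length, then so does $\gamma$. Hence $z-f$ tends to $+\infty$ along every forward infinite characteristic, and to $-\infty$ along every backward infinite one.

Choose $\chi\ge0$ with compact support in $T^*Q$ and equal to $1$ near $\partial U_0$. For $c\in\bR$, set $G=-\chi\cdot(z-f-c)$ and $g_c=\zeta\,G(q,\eta,z)$, extended by zero to $\{\zeta\le0\}$. This function is smooth on $\dot T^*M$. On $\{\zeta>0\}$, its flow fixes the points with $(q,\eta)\notin\operatorname{supp}\chi$, and it satisfies
\[\dot z=G-\eta\,\partial_\eta G=O(1+|z|),\qquad\dot\zeta=\chi\zeta.\]
So the flow is complete. By \eqref{eq:Nagumo} and \eqref{eq:action}, $g_c$ is $Z$-monotone. It tends to $-\infty$ along forward infinite characteristics and to $+\infty$ along backward infinite ones. Thus (1) follows from Theorem \ref{thm:C} and Corollary \ref{cor:diag}.

For (2), choose $c$ so negative that $g_c\le0$ on $SS(F)\cap U$. By Theorem \ref{thm:A}, $g_c\le0$ on $SS(L_UF)$. This excludes the second alternative in Corollary \ref{cor:sheaf}.
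\end{proof}

We return to a general manifold $M$. For smooth $B$, let $\Gamma_+$, resp.\ $\Gamma_-$, be the union of $0_M$ and of the characteristics that tend to the zero section in the future, resp.\ in the past.

\begin{Coro}\label{cor:convex}
Suppose that $\dot Z/\bR_{>0}\subset S^*M$ is a domain with smooth compact boundary, and that some contact vector field is transverse to this boundary. Then \eqref{eq:exact} holds outside $\Gamma_+\times\Gamma_-$.
\end{Coro}
\begin{proof}
Cut off the contact Hamiltonian near each boundary component and adjust its sign. This gives a Hamiltonian $g$ such that $X_g$ points strictly out of $Z$ along $B$. It is $Z$-monotone. Let $\rho$ be a defining function of $Z$ near $B$, homogeneous of degree one, and let $x_t$ be a trajectory of $X_\rho$ in $B$. For a fiber norm, compactness gives constants $c,C>0$ with
\[\tfrac{d}{dt}g(x_t)=-d\rho(X_g)\le-c|x_t|,\qquad\bigl|\tfrac{d}{dt}|x_t|\bigr|\le C|x_t|.\]
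If $g(x_t)$ is bounded below for $t\ge0$, then $|x_t|$ and its derivative are integrable on $[0,\infty)$, so $x_0\in\Gamma_+$. Likewise, if $g(x_t)$ is bounded above for $t\le0$, then $x_0\in\Gamma_-$. Now apply Theorem \ref{thm:C} and Corollary \ref{cor:diag}.
\end{proof}

The exceptional set in Corollary \ref{cor:convex} cannot be removed.

\begin{eg}\label{eg:zero}
Let $M=\bR$ and $U=(0,1)\times(0,\infty)$. Consider $K=1_{\{0<a\le b<1\}}$ with its natural morphism to $1_\Delta$. For fixed $a\in(0,1)$, this morphism restricts to $1_{[a,1)}\to1_{\{a\}}$. Its source is a colimit of constant sheaves on $U$-lenses, and its cofiber $1_{(a,1)}[1]$ lies in $\Sh_Z(\bR)$. For $a\notin(0,1)$ it restricts to $0\to1_{\{a\}}$, and $1_{\{a\}}\in\Sh_Z(\bR)$. Hence $K\simeq K_U$.

Near $(a,b)=(0,1)$ we have $K=1_{\{a>0\}}\boxtimes1_{\{b<1\}}$. So
\[((0,\xi),(1,\xi'))\in S_U\qquad\text{for all }\xi,\xi'>0.\]
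The boundary $B$ consists of the two rays over $0$ and $1$, and each is a characteristic. So these pairs are not in the closure of the relation $\leadsto$. The first ray lies in $\Gamma_+$ and the second in $\Gamma_-$.
\end{eg}

Finally, for a Lipschitz boundary, the set $S_U$ is not determined by $Z$.

\begin{eg}\label{eg:coef}
Let $\mathbf k$ be a field, and let $\mathcal T$ be a simplicial complex on $\{1,\dots,n\}$, with the empty face included. Put
\[D=\{q\in\bR^n:\{i:q_i<0\}\in\mathcal T\},\qquad Z=\pi^{-1}(D).\]
The set $D$ is closed and stable under adding $\bR^n_{\ge0}$, so $Z$ has Lipschitz boundary. We have $L_ZF=F_D$, so $K_Z$ is the pushforward of $1_D$ along the diagonal. Let $\xi=(1,\dots,1)$, $x=(0,\xi)$ and $y=(0,2\xi)$. Then $(x,y)\in S_U$ if and only if $(0,\xi)\in SS(1_D)$.

The sheaf $1_D$ is constructible for the stratification by the signs of the coordinates. The covector $(0,\xi)$ lies in the closure of the conormal bundle of no stratum other than $\{0\}$. So it belongs to $SS(1_D)$ if and only if the Morse group $(\Gamma_{\{\xi\cdot q\ge0\}}1_D)_0$ is non-zero \cite[Section 7.5]{KS90}. Up to a shift, this group is the reduced cohomology of $D\cap\{\xi\cdot q<0\}$. Shrinking the positive coordinates to zero retracts this set onto $|\mathcal T|\times\bR_{>0}$. Therefore
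\[(x,y)\in S_U\iff\widetilde H^*(\mathcal T;\mathbf k)\ne0.\]

As in Reisner's example in commutative algebra, take for $\mathcal T$ a triangulation of $\bR P^2$. Then $(x,y)\in S_U$ over $\mathbb F_2$, and $(x,y)\notin S_U$ over $\mathbb Q$. By \cite[Proposition 5.3.8]{KS90}, applied over $\mathbb F_2$, the covector $\xi$ is non-negative on the strict normal cone of $D$ at $0$. So the segment from $x$ to $y$ is a characteristic, and the inclusion $\supset$ in \eqref{eq:exact} fails over $\mathbb Q$. In contrast, since $Z=\overline{\Int Z}$, Theorem \ref{thm:B} shows that the inequalities $g(y)\le g(x)$ satisfied by $S_U$ are the same for all coefficients.
\end{eg}

\end{document}
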